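\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\mA}{\mathbf{A}}
\newcommand{\mB}{\mathbf{B}}
\newcommand{\mC}{\mathbf{C}}
\newcommand{\mE}{\mathbf{E}}
\newcommand{\mF}{\mathbf{F}}
\newcommand{\mW}{\mathbf{W}}
\newcommand{\conf}[1]{\langle #1\rangle}

\title{Simulation and Matrix Multiplication: Simpler Reductions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cairo and Rizzi tied the simulation preorder of a Kripke structure to two
matrix products. On acyclic structures, computing it is equivalent to boolean
matrix multiplication. On general structures, it is at least as hard as
verifying a $\max$-semi-boolean matrix multiplication (MSBMM): an instance of
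size $n\times m\times m$ reduces to a two-tokens game on graphs with $n$ and
$O(m\log m)$ vertices.

We give a simpler, self-contained proof of this last theorem. The original
construction sorts each row with a permutation network, compares ranks, and
undoes the sorting with a second network. We only move from each entry to the
next larger one. The resulting graph is defined by two edge rules, and needs
neither gate gadgets nor a comparison layer. The proof also shows that, if one
can decide in $O(n^{\alpha})$ time whether the simulation preorder is the
identity, then MSBMM can be verified in $O(n^{\alpha}\log n)$ time. For the
acyclic case, we derive the $n^{\omega+o(1)}$-time algorithm by block
substitution in a pair of triangular matrix equations.
\end{abstract}

\section{Introduction}

The simulation preorder compares the states of a vertex-labeled directed graph,
or Kripke structure, by their behavior, and model checkers use it to shrink the
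systems they analyze. On $n$ states, the classical
algorithms~\cite{BP95,HHK95} take cubic time in the worst case. Cairo and
Rizzi~\cite{CR16} accounted for this difficulty through reductions to and from
matrix products. Here we give shorter proofs of their reductions.

\paragraph{Motivation.}
On acyclic structures, simulation has the same exponent as boolean matrix
multiplication (BMM) \cite[Theorems 11 and 16]{CR16}. The hardest theorem of
that paper, and our main subject, concerns structures with cycles
\cite[Theorem 20 and Corollary 21]{CR16}. It says that simulation can verify
the $\max$-semi-boolean product
\[
  \mC[i,j]=\max\{\mA[i,k]\mid \mB[k,j]=1\}.
\]
So the acyclic algorithm does not extend to all structures, unless this product
can be verified about as fast as BMM can be computed. The product also appears,
with $\min$ in place of $\max$, as the Min Product~\cite{Fis26} and the Boolean
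$(\min,+)$-product~\cite{SVX26}.

The verification comes down to checking that one directed graph $D$, obtained
from $\mB$, points forward in each of $n$ linear orders, one for each row of
$\mA$ and $\mC$. The only previous proof we know is that of~\cite{CR16}. It
sends a vertex of $D$ to its rank through a Waksman permutation
network~\cite{Wak68}, lets the rank decrease in a dense comparison layer, and
turns the new rank back into a vertex through a second network. Every gate of
both networks is replaced by an eight-vertex gadget, and a potential on the
resulting graph proves soundness.

\paragraph{Successors instead of ranks.}
There is no need to compute ranks or to compare them. A graph points forward in
a linear order exactly when adding the path through consecutive elements
creates no cycle, loops aside. It is therefore enough to let a token go from
each vertex to its \emph{successor}. This is a single permutation. If vertices
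are named by $d$-bit words, any permutation can be carried out by shifting all
the words $2d$ times, without two of them ever colliding. The shifts serve
directly as the vertices of our graph, and soundness becomes the remark that a
successor step followed by a forward edge goes strictly up.

\paragraph{Summary of contributions.}
We prove the cyclic reduction with its original parameters
(Theorem~\ref{thm:main}). The second network, the comparison layer and the gate
gadgets disappear, and a one-paragraph lemma takes the place of Waksman's
theorem. Applied to a single square instance, a reduction of this size turns an
$O(n^{\alpha})$-time simulation algorithm into an
$O(n^{\alpha}\log^{\alpha}n)$-time verifier. We obtain the sharper bound
$O(n^{\alpha}\log n)$ stated in~\cite{CR16} by handing a counter from one token
to the other. For this it suffices to decide whether the preorder is the
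identity (Corollary~\ref{cor:main}).

We also reprove the acyclic equivalence (Theorems~\ref{thm:lower}
and~\ref{thm:upper}). There the reduction and the algorithm are essentially
those of Cairo and Rizzi, and the saving is in the analysis, which needs no
lifting operators and no decomposition lemma for games. Their results on
certificates are neither used nor revisited.

Several ingredients are borrowed. From~\cite{CR16} we take the passage from
matrices to row orders, the use of one token to hold the row while the other
follows a row-dependent routing, and the uniquely labeled sinks that turn a
game into a Kripke structure. Lemma~\ref{lem:shift} is a form of the
rearrangeability of the Bene\v{s} network~\cite{Ben65,Wak68}, and its proof is
the classical two-coloring, or looping, argument~\cite{OT71} written without
recursion. Routing by shifts, that is, on de~Bruijn graphs, is familiar from
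probabilistically checkable proofs~\cite{PS94}. The fact about orders and paths
is folklore. What we add is the choice to route the successor permutation, and
the construction which this choice allows.

\paragraph{Paper organization.}
Section~\ref{sec:games} defines the problems and treats games in which one
token has no choice of move. Section~\ref{sec:acyclic} covers acyclic
structures. Section~\ref{sec:cyclic} proves the main theorem and does not
depend on Section~\ref{sec:acyclic}. No proof relies on a cited result. Running
times refer to a word RAM that compares matrix entries in constant time.

\section{Two-tokens and simulation games}
\label{sec:games}

The problems below are those of~\cite{CR16}. To \emph{verify} a problem is to
decide, given an instance and a claimed output, whether the output is correct.

\begin{defn}[Simulation preorder]
A \emph{Kripke structure} is a finite directed graph $(S,T)$ with a labeling
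$L$ of its vertices, called \emph{states}. We write $s\to s'$ for
$(s,s')\in T$. A relation $R\subseteq S\times S$ is a \emph{simulation} if,
whenever $(s,t)\in R$, we have $L(s)=L(t)$ and each $s\to s'$ is
\emph{matched} by some $t\to t'$ with $(s',t')\in R$. The largest simulation is
the \emph{simulation preorder} $\preceq$. Computing it is the problem
\textsc{Simulation} of order $|S|$.
\end{defn}

\begin{defn}[Two-tokens reachability game]
A \emph{2TRG} is played by Alice (player~0) and Bob (player~1) on finite
directed graphs $G_0=(V_0,E_0)$ and $G_1=(V_1,E_1)$. Its \emph{configurations}
are the triples $\conf{P,u,v}$ with $P\in\{0,1\}$, $u\in V_P$ and
$v\in V_{1-P}$. The set $\mathcal V$ of configurations comes with a partition
$(\mathcal F^0,\mathcal F^1)$. At $\conf{P,u,v}$, player $P$ either stops, or
picks an edge $(u,u')\in E_P$ and moves to $\conf{1-P,v,u'}$. A play that stops
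in $\mathcal F^Q$ is \emph{won} by player $Q$. A player \emph{survives} the
plays that he or she wins, and all infinite plays.

Let $\mathcal W^P$ and $\mathcal S^P$ be the sets of configurations from which
$P$ has a positional strategy that guarantees winning and surviving,
respectively. Computing these sets is the problem \textsc{2TRG Winning Set} of
order $|V_0|\times|V_1|$.
\end{defn}

In the \textsc{Acyclic} variants of the two problems, all input graphs are
acyclic. The \emph{simulation game} of a Kripke structure has $G_0=G_1=(S,T)$
and $\mathcal F^1=\{\conf{0,s,t}\mid L(s)=L(t)\}$. If the structure is acyclic,
induction on $s$ in reverse topological order shows that $s\preceq t$ iff Bob
wins from $\conf{0,s,t}$. Thus \textsc{Acyclic Simulation} is a special case of
\textsc{Acyclic 2TRG Winning Set}.

For the cyclic case we only need games of a very restricted kind.

\begin{defn}[Forced game, safe graph]
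A 2TRG is \emph{forced} if each $u\in V_0$ has exactly one out-neighbor $u^+$,
and $\mathcal F^1$ contains only configurations of the form $\conf{0,u,v}$.
A pair $(u,v)\in V_0\times V_1$ is \emph{safe} if
$\conf{0,u,v}\in\mathcal F^1$. The \emph{safe graph} $\Gamma$ has the safe
pairs as vertices, with an edge $(u,v)\to(u^+,v')$ whenever both pairs are safe
and $(v,v')\in E_1$.
\end{defn}

\begin{lem}[Forced games detect cycles]
\label{lem:forced}
Consider a forced game, and let $N=|V_0|+|V_1|$.
\begin{enumerate}
\item[(a)] $\mathcal W^0=\mathcal V$ iff $\Gamma$ is acyclic.
\item[(b)] In $O(N^2)$ time one can build a Kripke structure with $2N$ states
whose simulation preorder is the identity iff $\Gamma$ is acyclic.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let Alice move at safe pairs and stop at all others. She then wins every
finite play, while an infinite play traces an infinite walk in $\Gamma$. So she
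wins from everywhere if $\Gamma$ is acyclic. If $\Gamma$ has a cycle, start on
it and let Bob follow it. Alice cannot leave the cycle and loses if she stops,
so she cannot win.

(b) Take the disjoint union of $G_0$ and $G_1$, with one common label. For each
of its vertices $w$, add a sink $w^*$ with a label of its own, and the
transition $w\to w^*$. For each safe pair $(u,v)$, add $v\to u^*$.

The pairs on a cycle of $\Gamma$, together with the identity, form a
simulation. Indeed, at such a pair $(u,v)$, the transition $u\to u^*$ is
matched by $v\to u^*$, and $u\to u^+$ is matched by following the cycle.

Conversely, let $u\preceq v$ for two distinct states. Then $u$ is not one of
the added sinks, and matching $u\to u^*$ requires $v\to u^*$. Hence $(u,v)$ is
a safe pair. Matching $u\to u^+$ gives an edge $(v,v')\in E_1$ with
$u^+\preceq v'$. These two states are again distinct, so the argument repeats
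forever and yields an infinite walk in $\Gamma$.
\end{proof}

\section{Acyclic case}
\label{sec:acyclic}

We write $\star$ for the boolean product,
$(\mB_1\star\mB_2)[i,j]=\bigvee_k(\mB_1[i,k]\wedge\mB_2[k,j])$, and apply
$\vee$ and $\neg$ to matrices entrywise.

\begin{thm}
\label{thm:lower}
Let $\alpha\ge2$. An $O(n^{\alpha})$-time algorithm for \textsc{Acyclic
Simulation} of order $n$, or for \textsc{Acyclic 2TRG Winning Set} of order
$n\times n$, gives an $O(n^{\alpha})$-time algorithm for $n\times n$ BMM.
\end{thm}

\begin{proof}
It is enough to treat simulation. Take states $x_1,\dots,x_n,z_1,\dots,z_n$
with a common label, and sinks $y_1,\dots,y_n$, each with a label of its own.
Put $x_i\to y_k$ if $\mB_1[i,k]=1$, and $z_j\to y_k$ if $\mB_2[k,j]=0$. Then
$x_i\preceq z_j$ iff every out-neighbor of $x_i$ is an out-neighbor of $z_j$,
that is, iff $(\mB_1\star\mB_2)[i,j]=0$.
\end{proof}

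\begin{thm}
\label{thm:upper}
If $n\times n$ BMM takes $n^{\omega+o(1)}$ time, then so do \textsc{Acyclic
2TRG Winning Set} of order $n\times n$ and \textsc{Acyclic Simulation} of
order $n$.
\end{thm}

\begin{proof}
It is enough to treat games. Add isolated vertices to make $n$ a power of two,
and number both graphs topologically, so that their adjacency matrices
$\mE_0,\mE_1$ are strictly upper triangular. Let $\mF_P[u,v]$ and $\mW_P[u,v]$
indicate whether $\conf{P,u,v}$ lies in $\mathcal F^P$ and in $\mathcal W^P$,
respectively. All plays are finite. So $\mathcal S^P=\mathcal W^P$, and by
backward induction each configuration is winning for exactly one player, with
\[
  \mW_0=\mF_0\vee\bigl(\mE_0\star(\neg\mW_1)^{\top}\bigr),\qquad
  \mW_1=\mF_1\vee\bigl(\mE_1\star(\neg\mW_0)^{\top}\bigr).
\]
A system of this form has a unique solution, since each entry is determined by
entries with a larger sum of indices.

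Split $V_0$ into its first half $I$ and its second half $J$. As
$\mE_0[J,I]=0$, the equations for $\mW_0[J,V_1]$ and $\mW_1[V_1,J]$ involve no
other unknowns, and form a system of the same kind. Once it is solved, the
equations for $\mW_0[I,V_1]$ and $\mW_1[V_1,I]$ also form such a system, with
$\mF_0[I,V_1]$ replaced by
\[
  \mF_0[I,V_1]\vee\bigl(\mE_0[I,J]\star(\neg\mW_1[V_1,J])^{\top}\bigr).
\]
In each of the two systems, split $V_1$ in the same way. This leaves four
systems of order $n/2\times n/2$ and three boolean products. The running time
satisfies $\tau(n)\le4\tau(n/2)+n^{\omega+o(1)}$, and since $\omega\ge2$ we get
$\tau(n)\le n^{\omega+o(1)}$.
\end{proof}

\section{Cyclic case}
\label{sec:cyclic}

\begin{defn}[$\max$-semi-boolean matrix multiplication]
Let $\mA$ be an $n\times m$ matrix over a totally ordered set, and $\mB$ an
$m\times m$ boolean matrix. The problem \textsc{MSBMM} of size
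$n\times m\times m$ asks for the matrix
\[
  (\mA\star_{\max}\mB)[i,j]=\max\{\mA[i,k]\mid\mB[k,j]=1\},
\]
where $\max\emptyset=-\infty$. In \textsc{Distinct MSBMM}, no row of $\mA$
repeats a value.
\end{defn}

\begin{thm}
\label{thm:main}
For $m\ge2$, verifying \textsc{Distinct MSBMM} of size $n\times m\times m$
reduces to verifying one instance of \textsc{2TRG Winning Set} of order
$n\times O(m\log m)$. The reduction is deterministic. It takes $O(nm\log m)$
time, plus $O(m^2)$ time to read and copy $\mB$.
\end{thm}

\begin{cor}
\label{cor:main}
Let $\alpha\ge2$. Suppose that $O(n^{\alpha})$ time suffices to compute
\textsc{Simulation} of order $n$, or to verify it, or just to decide whether
$\preceq$ is the identity. Then $O(n^{\alpha}\log n)$ time suffices to verify
\textsc{Distinct MSBMM} of size $n\times n\times n$.
\end{cor}

We begin with the routing. For words $x,y\in\{0,1\}^d$, write $x\sim y$ if one
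of them arises from the other by deleting the first bit and appending a bit at
the end. For each $x$ there are at most four such $y$.

\begin{lem}[Permuting by shifts]
\label{lem:shift}
Given a permutation $s$ of $X=\{0,1\}^d$, one can find in $O(d2^d)$ time
permutations $p_0,\dots,p_{2d}$ of $X$ such that $p_0=\mathrm{id}$, $p_{2d}=s$,
and $p_t(x)\sim p_{t+1}(x)$ for all $x\in X$ and $0\le t<2d$.
\end{lem}

\begin{proof}
Let $f,g$ be permutations of $X$. Match $x$ with $y$ when $f(x)$ and $f(y)$
differ in the first bit only, and form a second matching from $g$ in the same
way. A union of two matchings is bipartite, so we find a proper coloring
$\chi\colon X\to\{0,1\}$ in linear time. Delete the first bit of $f(x)$ and of
$g(x)$, and append $\chi(x)$ to both. The two new maps are permutations,
because elements whose images collide after the deletion have different colors.

Apply this step $d$ times, starting from $(f_0,g_0)=(\mathrm{id},s)$. At the
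end, $f_d(x)$ and $g_d(x)$ both consist of the $d$ colors received by $x$. The
required sequence is $f_0,\dots,f_d=g_d,\dots,g_0$.
\end{proof}

\paragraph{From matrices to orders.}
Let $\mC$ be the claimed value of $\mA\star_{\max}\mB$. Sort the rows of $\mA$.
For each entry $\mC[i,j]\ne-\infty$, look up by binary search the unique $k$
with $\mA[i,k]=\mC[i,j]$. If there is no such $k$, or if $\mB[k,j]=0$, then
$\mC$ is wrong and we output a fixed negative instance. If all entries pass,
then $\mC\le\mA\star_{\max}\mB$ entrywise, and $\mC$ is correct iff
\begin{equation}
\label{eq:upper}
  \mA[i,k]\le\mC[i,j]\quad\text{for all $i,j,k$ with $\mB[k,j]=1$.}
\end{equation}

Let $d=\lceil\log_2 2m\rceil$ and $X=\{0,1\}^d$, so that $2m\le|X|<4m$. Fix
distinct words $a_1,\dots,a_m$, $c_1,\dots,c_m$ in $X$, and put
\[
  D=\{(a_k,c_j)\mid\mB[k,j]=1\}\cup\{(x,x)\mid x\in X\}.
\]
For each row $i$, give $a_k$ the value $\mA[i,k]$ and $c_j$ the value
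$\mC[i,j]$. Let $<_i$ be a linear order on $X$ that sorts these words by value,
puts $a$'s before $c$'s in a tie, and puts the unused words last. Call
$(x,y)\in D$ \emph{backward in row $i$} if $y<_ix$. Since $c_j<_ia_k$ iff
$\mC[i,j]<\mA[i,k]$, condition~\eqref{eq:upper} says that no row has a backward
pair.

\paragraph{The game.}
Let $s_i$ be the permutation that sends each word to the next one in $<_i$, and
the last word to the first. Let $X_i$ be $X$ without that last word, so that
$x<_is_i(x)$ for $x\in X_i$. Put $\ell=2d$, and let
$p_{i,0},\dots,p_{i,\ell}$ be the permutations that Lemma~\ref{lem:shift}
provides for $s_i$.

We define a forced game. Alice's vertices are the rows $1,\dots,n$, with
$i^+=i$. Bob's vertices are the triples $(t,x,y)$ with $0\le t<\ell$ and
$x\sim y$. His edges are all those of the two forms
\begin{align*}
  (t,x,y)&\to(t+1,y,z) &&\text{with } t<\ell-1,\\
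  (\ell-1,x,y)&\to(0,y',z) &&\text{with } (y,y')\in D.
\end{align*}
The safe pairs are
\[
  [i,t,x]:=\bigl(i,\ (t,\,p_{i,t}(x),\,p_{i,t+1}(x))\bigr)
  \qquad(1\le i\le n,\ \ 0\le t<\ell,\ \ x\in X_i).
\]
An edge of the safe graph $\Gamma$ keeps $i$ and advances $t$ by one modulo
$\ell$. As $p_{i,t+1}$ is injective, $p_{i,\ell}=s_i$ and
$p_{i,0}=\mathrm{id}$, the two edge rules give, for $x,y\in X_i$,
\begin{equation}
\label{eq:gamma}
\begin{aligned}
  {[i,t,x]}\to[i,t+1,y]&\iff x=y &&(t<\ell-1),\\
  {[i,\ell-1,x]}\to[i,0,y]&\iff(s_i(x),y)\in D.
\end{aligned}
\end{equation}

\begin{lem}
\label{lem:cycle}
$\Gamma$ has a cycle in row $i$ iff some pair of $D$ is backward in row $i$.
\end{lem}

\begin{proof}
For $x,y\in X_i$, write $x\leadsto y$ if $(s_i(x),y)\in D$.
By~\eqref{eq:gamma}, this means that $\ell$ steps in $\Gamma$ lead from
$[i,0,x]$ to $[i,0,y]$. So $\Gamma$ has a cycle in row $i$ iff $\leadsto$ has
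one.

If no pair is backward, then $x\leadsto y$ implies $x<_is_i(x)\le_iy$, and
there is no cycle. If $(x,y)$ is backward, list the words from $y$ up to the
predecessor of $x$ as $y=w_1<_i\dots<_iw_r$. They all lie in $X_i$. The
diagonal pairs of $D$ give $w_1\leadsto\dots\leadsto w_r$, and the pair
$(s_i(w_r),w_1)=(x,y)$ gives $w_r\leadsto w_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:cycle} and~\ref{lem:forced}(a), the matrix $\mC$ is correct
iff Alice wins from every configuration. We therefore submit the game with the
claimed output $\mathcal W^0=\mathcal S^0=\mathcal V$ and
$\mathcal W^1=\mathcal S^1=\emptyset$.

Alice has $n$ vertices, and Bob has at most $4\ell|X|=O(m\log m)$. His graph
has at most four edges of the first form leaving each vertex, and at most
sixteen of the second form for each pair in $D$. Sorting, searching, routing
and listing the safe pairs take $O(m\log m)$ time per row.
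\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Each hypothesis lets us test in $O(n^{\alpha})$ time whether $\preceq$ is the
identity. Proceed as above with $m=n$, but let Alice carry the counter $t$. Her
vertices are now the pairs $(i,t)$, with $(i,t)^+=(i,(t+1)\bmod\ell)$. Bob
keeps only a bit $b$, which marks the last step. His vertices are the triples
$(b,x,y)$ with $b\in\{0,1\}$ and $x\sim y$, and his edges are all those of the
forms
\[
  (0,x,y)\to(b,y,z),\qquad\quad
  (1,x,y)\to(b,y',z)\quad\text{with }(y,y')\in D.
\]
The safe pairs are
$[i,t,x]:=\bigl((i,t),(b_t,p_{i,t}(x),p_{i,t+1}(x))\bigr)$ for $x\in X_i$,
where $b_t=1$ iff $t=\ell-1$. The safe graph is again given
by~\eqref{eq:gamma}, so Lemma~\ref{lem:cycle} still holds.

Split the rows into at most $\ell$ groups of at most $\lceil n/\ell\rceil$
rows. Restricted to one group, the game is forced, Alice has at most $n+\ell$
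vertices, and Bob has at most $8|X|<32n$. Lemma~\ref{lem:forced}(b) turns it,
in $O(n^2)$ time, into a Kripke structure with $O(n)$ states, whose preorder is
the identity iff no row of the group has a backward pair. Hence $\ell=O(\log n)$
tests decide~\eqref{eq:upper}, and the total time is
$O(n^2\log n+n^{\alpha}\log n)=O(n^{\alpha}\log n)$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Ben65}
V.~E. Bene\v{s}.
\emph{Mathematical Theory of Connecting Networks and Telephone Traffic}.
Academic Press, 1965.

\bibitem{BP95}
B.~Bloom and R.~Paige.
Transformational design and implementation of a new efficient solution to the
ready simulation problem.
\emph{Science of Computer Programming}, 24(3), 1995.

\bibitem{CR16}
M.~Cairo and R.~Rizzi.
The complexity of simulation and matrix multiplication.
arXiv:1605.02156, 2016.
Conference version: The complexity of simulation and (exotic) matrix
multiplications, \emph{Proc.\ SODA}, 2017.
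Our theorem numbers and comparisons refer to the arXiv version.

\bibitem{Fis26}
N.~Fischer.
Universe reduction for APSP: Equivalence of three fine-grained hypotheses.
arXiv:2603.27736, 2026.

\bibitem{HHK95}
M.~R. Henzinger, T.~A. Henzinger, and P.~W. Kopke.
Computing simulations on finite and infinite graphs.
In \emph{Proc.\ FOCS}, 1995.

\bibitem{OT71}
D.~C. Opferman and N.~T. Tsao-Wu.
On a class of rearrangeable switching networks, Part~I: Control algorithm.
\emph{Bell System Technical Journal}, 50(5), 1971.

\bibitem{PS94}
A.~Polishchuk and D.~A. Spielman.
Nearly-linear size holographic proofs.
In \emph{Proc.\ STOC}, 1994.

\bibitem{SVX26}
N.~Sheffield, V.~Vassilevska Williams, and Z.~Xi.
The limits of black-box reductions for all-pairs triangle detection.
arXiv:2608.19092, 2026.

\bibitem{Wak68}
A.~Waksman.
A permutation network.
\emph{Journal of the ACM}, 15(1), 1968.

\end{thebibliography}

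\end{document}
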